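\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eq}{\mathit{eq}}

\newenvironment{proof}{\par \noindent {\bf Proof}.\ }{\hfill$\Box$ \par
\vspace{11pt}}

\begin{document}

\title{{\bf Equivalence coverings of line graphs\\ via increasing paths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The equivalence number $\eq(H)$ is the least number of disjoint
  unions of cliques that together cover the edges of a graph $H$.
  Esperet, Gimbel and King showed that for a line graph,
  $\frac13\log_2\log_2\chi(G) < \eq(L(G)) \le 2\log_2\log_2\chi(G)+2$.
  We give a short, self-contained proof, which also removes the factor
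  $\frac13$.  The lower bound is obtained by ordering the vertices of
  $G$ and looking only at increasing paths.

  The same argument shows that the orientation covering number of $G$
  exceeds $\eq(L(G))$ by at most two.  This is best possible, and
  confirms the suspicion of Esperet, Gimbel and King that the
  difference is bounded.
\end{abstract}

\section{Introduction}

An equivalence relation on a finite set can be drawn as a graph whose
components are cliques.  A subgraph of this form in a graph $H$ is an
{\em equivalence subgraph}, and the {\em equivalence number} $\eq(H)$
is the smallest number of equivalence subgraphs whose union contains
every edge of $H$.  This invariant goes back to Duchet \cite{Duc79},
and general bounds on it were given by Alon \cite{Alo86}.

We are concerned with the case where $H$ is the {\em line graph}
$L(G)$, whose vertices are the edges of $G$, two of them being adjacent
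when they have a common endpoint.  All graphs are finite and simple,
$\chi(G)$ is the chromatic number of $G$, and $[k]=\{1,\ldots,k\}$.
Disproving a conjecture of McClain, Esperet, Gimbel and King
\cite{EGK10} showed that $\eq(L(G))$ is governed by $\chi(G)$:

\begin{theorem}[\cite{EGK10}]\label{th:egk}
  If $L(G)$ has at least one edge, then
  $$\tfrac13\left(\lceil\log_2\log_2\chi(G)\rceil+1\right)\ \le\
  \eq(L(G))\ \le\ 2\left(\lceil\log_2\log_2\chi(G)\rceil+1\right).$$
\end{theorem}

Their proof passes through two other invariants.  It compares
$\eq(L(G))$ with the orientation covering number $\sigma(G)$, losing a
factor of three because a clique of $L(G)$ may come from a triangle of
$G$ instead of a star.  It then compares $\sigma(G)$ with the elbow
number, which is determined by a product coloring in one direction and
a recursive construction in the other.  Rajendraprasad \cite{Raj18}
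observed that $\frac13$ can be replaced by $\frac12$, and obtained the
lower bound $\log_2\log_2 n-o(1)$ for $G=K_n$ from Kim's theorem on
triangle-free graphs.  Janzer \cite{Jan20} gave a short argument
expressing $\sigma(G)$ exactly in terms of $\chi(G)$ and the number of
maximal intersecting families.  To deduce Theorem~\ref{th:egk} from it,
one still needs the analysis of stars and triangles, and an estimate for
the number of these families.

We will prove directly that every graph $G$ with at least one edge
satisfies
\begin{equation}\label{eq:main}
  \log_2\log_2\chi(G)\ \le\ \eq(L(G))\ \le\ 2\log_2\log_2\chi(G)+2 .
\end{equation}
This contains Theorem~\ref{th:egk}, as well as the version without
rounding stated in the abstract of \cite{EGK10}.  The lower bound is
where the main simplification lies.  It involves no auxiliary invariant
and no case distinction, and the only fact about $L(G)$ that it uses is
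that disjoint edges are nonadjacent.

Section~\ref{sec:lower} proves the lower bound in (\ref{eq:main}) and
Section~\ref{sec:upper} the upper bound; neither relies on an outside
result.  In Section~\ref{sec:tight} we show that
$\sigma(G)\le\eq(L(G))+2$ and discuss tightness.

\section{From coverings to colorings}\label{sec:lower}

Fix any linear order $<$ on $V(G)$, and call a path $u,v,w$ of $G$
{\em increasing} if $u<v<w$.  The first and last edges of a path with
three edges are disjoint, so they never lie in a common clique of
$L(G)$.  We exploit this as follows.

\begin{lemma}\label{lem:label}
  If $\eq(L(G))=k$, then each edge $e$ of $G$ can be given a set
  $S(e)\subseteq[k]$ so that $S(uv)\not\subseteq S(vw)$ for every
  increasing path $u,v,w$.
\end{lemma}

\begin{proof}
  Cover $L(G)$ with $k$ equivalence subgraphs, and write $e\sim_i f$ if
  $e$ and $f$ lie in the same clique of the $i$th one.  For an edge
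  $uv$ with $u<v$, put
  $$S(uv)=\{\,i\in[k] \mid uv\sim_i vw \text{ for some edge } vw
  \text{ with } v<w\,\}.$$
  Given an increasing path $u,v,w$, choose $i$ with $uv\sim_i vw$.  Then
  $i\in S(uv)$.  If also $i\in S(vw)$, then $vw\sim_i wx$ for some
  $x>w$, and so $uv\sim_i wx$.  This is impossible, since $u<v<w<x$
  makes $uv$ and $wx$ disjoint.
\end{proof}

These sets immediately give a coloring.

\begin{theorem}\label{th:lower}
  If $\eq(L(G))=k$, then $\chi(G)\le 2^{2^k}$.
\end{theorem}

\begin{proof}
  Color each vertex $v$ with the family
  $c(v)=\{S(uv)\mid uv\in E(G),\ u<v\}$ of subsets of $[k]$.  There are
  at most $2^{2^k}$ colors.  If $vw$ is an edge with $v<w$, then $S(vw)$
  belongs to $c(w)$ by definition, and does not belong to $c(v)$ by
  Lemma~\ref{lem:label}.  Hence the coloring is proper.
\end{proof}

Coloring an object by the set of colors next to it is the classical way
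to bound the chromatic number of shift graphs and arc graphs
\cite{HE72,PR81}, and we have applied it twice.  Gy\'arf\'as noticed
that the double-shift graph controls $\sigma(K_n)$ (see the closing
remarks of \cite{EGK10}), and Milans, Stolee and West \cite{MSW15} used
ordered Ramsey theory to bound the track number of $L(K_n)$.  Sets of
indices also label the edges in \cite{EGK10,Jan20}, where they are read
off from orientations.  The point of Lemma~\ref{lem:label} is that for
every $G$ they can be read off from the equivalence relations
themselves, so triangles need no attention.

\section{From colorings to coverings}\label{sec:upper}

It is convenient to describe our equivalence subgraphs by orientations.
Following \cite{EGK10}, say that an orientation of $G$ {\em covers} two
edges with a common endpoint $v$ if it directs both out of $v$, and let
$\sigma(G)$ be the least number of orientations covering all such pairs.
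In any orientation, the edges leaving a given vertex form a clique of
$L(G)$, and these cliques are disjoint.  This proves the following.

\begin{observation}[\cite{EGK10}]\label{obs:sigma}
  Every graph $G$ satisfies $\eq(L(G))\le\sigma(G)$.
\end{observation}

As in the previous section, vertices will receive families of sets and
edges will receive sets.  The construction is an explicit instance of
Janzer's \cite{Jan20}, with the intersecting families built from sets of
a fixed size in the standard way (compare \cite{KS73}).

\begin{proposition}\label{prop:upper}
  Let $k$ and $t$ be integers with $0\le 2t<k$.  If
  $\log_2\chi(G)\le\binom kt$, then $\sigma(G)\le k+1$.
\end{proposition}

\begin{proof}
  Take a proper coloring $c$ of $G$ whose colors are families of
  $t$-subsets of $[k]$.  For each edge $e$, choose a set $A_e$ belonging
  to the color of exactly one endpoint.  Call this endpoint the
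  {\em positive} end of $e$, and the other one its {\em negative} end.
  For $i\in[k+1]$, the $i$th orientation directs $e$ out of its positive
  end if $i\in A_e\cup\{k+1\}$, and out of its negative end otherwise.

  Let $e$ and $f$ meet at $v$.  If $v$ is the positive end of both, they
  are covered by $i=k+1$.  If $v$ is the negative end of both, they are
  covered by any $i\in[k]\setminus(A_e\cup A_f)$, which exists since
  $2t<k$.  Otherwise we may assume that $A_e\in c(v)$ and
  $A_f\notin c(v)$.  Then $A_e$ and $A_f$ are different sets of the same
  size, and any $i\in A_e\setminus A_f$ covers the pair.
\end{proof}

Put $\ell=\lceil\log_2\log_2\chi(G)\rceil$.  Since
$\binom{2\ell+1}{\ell}\ge2^\ell$, the choice $k=2\ell+1$, $t=\ell$
already gives the upper bound of Theorem~\ref{th:egk}.  Allowing both
parities of $k$ removes the rounding:

\begin{corollary}\label{cor:upper}
  If $G$ has at least one edge, then
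  $\sigma(G)\le2\log_2\log_2\chi(G)+2$.
\end{corollary}

\begin{proof}
  Let $x=\log_2\log_2\chi(G)$.  Making each color class in turn a set of
  sources shows that $\sigma(G)\le\chi(G)$.  This suffices when
  $\chi(G)=2$, where $x=0$, and when $\chi(G)=3$, where $x>\frac12$.

  For $\chi(G)\ge4$, let $k=\lfloor2x\rfloor+1\ge3$ and
  $t=\lfloor(k-1)/2\rfloor$.  The inequality $\binom kt\ge2^{k/2}$ holds
  for $k=3$ and $k=4$, and hence for all $k\ge3$ because
  $\binom{k+2}{t+1}\ge2\binom kt$.  Thus $\binom kt>2^x=\log_2\chi(G)$,
  and Proposition~\ref{prop:upper} gives $\sigma(G)\le k+1\le2x+2$.
\end{proof}

\section{Orientations and tightness}\label{sec:tight}

This section is not needed for (\ref{eq:main}).  Esperet, Gimbel and
King proved that $\sigma(G)\le3\,\eq(L(G))$, and asked whether the two
invariants differ by a bounded amount.  Lemma~\ref{lem:label} shows that
they do.

\begin{theorem}\label{th:additive}
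  Every graph $G$ satisfies $\sigma(G)\le\eq(L(G))+2$.
\end{theorem}

\begin{proof}
  Let $k=\eq(L(G))$ and take the sets $S(e)$ of Lemma~\ref{lem:label}.
  For $i\in[k]$, direct each edge $e$ out of its larger end if
  $i\in S(e)$, and out of its smaller end otherwise.  The two edges of
  an increasing path $u,v,w$ are covered by any
  $i\in S(uv)\setminus S(vw)$.  For every other pair of edges meeting at
  a vertex $v$, this vertex is the smaller end of both or the larger end
  of both.  These pairs are covered by two more orientations: the one
  directing every edge out of its smaller end, and its reverse.
\end{proof}

The constant cannot be lowered, since $\eq(L(K_3))=1$ and
$\sigma(K_3)=3$.

Janzer \cite[Theorems 1 and 2]{Jan20} proved that
$\sigma(G)=\sigma(K_{\chi(G)})$ for every graph $G$ with an edge, and
that $\sigma(K_n)=\log_2\log_2n+\frac12\log_2\log_2\log_2n+O(1)$.  With
Observation~\ref{obs:sigma} and Theorem~\ref{th:additive}, this
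determines $\eq(L(G))$ up to an additive constant, and shows that the
lower bound in (\ref{eq:main}) has the correct leading term.

\begin{corollary}
  Uniformly over all graphs $G$ with $\chi(G)\ge3$,
  $$\eq(L(G))=\log_2\log_2\chi(G)+\tfrac12\log_2\log_2\log_2\chi(G)+O(1).$$
\end{corollary}

\section{Conclusion}

Let $G$ have at least one edge, and write $k=\eq(L(G))$ and
$x=\log_2\log_2\chi(G)$.  Theorem~\ref{th:lower} gives $x\le k$, while
Observation~\ref{obs:sigma} and Corollary~\ref{cor:upper} give
$k\le2x+2$.  This is (\ref{eq:main}).  If $L(G)$ has an edge, then $k$
is a positive integer, so
$$\tfrac13\,x\ <\ \tfrac13\left(\lceil x\rceil+1\right)\ \le\
\tfrac13(k+1)\ <\ k\ \le\ 2x+2\ \le\ 2\left(\lceil x\rceil+1\right).$$
Theorem~\ref{th:egk} follows, both with and without rounding.  The
hypothesis on $L(G)$ is necessary there, since $k=x=0$ when the edges of
$G$ form a matching.

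A refined lower bound in \cite{EGK10} states that
$\chi(G)\le s+2^{2^{s-1}-s-1}$ when $s=\sigma(G)\ge3$.  Through
$s\le3k$ it yields\footnote{The logarithmic form displayed in the
  conclusion of \cite{EGK10} has $k$ on its right-hand side, where this
  substitution produces $3k$.  We compare with the inequality that the
  substitution proves.}
$\chi(G)\le3k+2^{2^{3k-1}-3k-1}$.  Theorem~\ref{th:lower} matches this
for $k=1$ and improves on it for all $k\ge2$.

One question from \cite{EGK10} that our argument does not settle is
whether the constant in Theorem~\ref{th:additive} drops to one for
connected graphs other than the triangle.

\begin{thebibliography}{9}

\bibitem{Alo86} N. Alon, Covering graphs by the minimum number of
  equivalence relations, {\em Combinatorica} 6 (1986), 201--206.

\bibitem{Duc79} P. Duchet, {\em Repr\'esentations, noyaux en th\'eorie
    des graphes et hypergraphes}, Th\`ese, Universit\'e Paris VI, 1979.

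\bibitem{EGK10} L. Esperet, J. Gimbel and A. King, Covering line graphs
  with equivalence relations, {\em Discrete Appl. Math.} 158 (2010),
  1902--1907; arXiv:1006.3692.

\bibitem{HE72} C. C. Harner and R. C. Entringer, Arc colorings of
  digraphs, {\em J. Combin. Theory Ser. B} 13 (1972), 219--225.

\bibitem{Jan20} B. Janzer, A note on the orientation covering number,
  arXiv:2010.04450 (2020).

\bibitem{KS73} D. J. Kleitman and J. Spencer, Families of
  $k$-independent sets, {\em Discrete Math.} 6 (1973), 255--262.

\bibitem{MSW15} K. G. Milans, D. Stolee and D. B. West, Ordered Ramsey
  theory and track representations of graphs, {\em J. Comb.} 6 (2015),
  445--456.

\bibitem{PR81} S. Poljak and V. R\"odl, On the arc-chromatic number of a
  digraph, {\em J. Combin. Theory Ser. B} 31 (1981), 190--198.

\bibitem{Raj18} D. Rajendraprasad, Track number of line graphs,
  {\em J. Comb.} 9 (2018), 747--754; arXiv:1612.08347.

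\end{thebibliography}

\end{document}
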